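\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\newcommand{\cc}{\mathbb C}
\newcommand{\ee}{\mathbb E}
\newcommand{\sph}{\mathbb S}
\newcommand{\pc}{\mathcal P}
\newcommand{\zc}{\mathcal Z}
\newcommand{\vc}{\mathcal V}
\newcommand{\ca}{\mathcal C}
\DeclareMathOperator{\var}{Var}

\title[Random interpolation without oversampling]{Random interpolation without oversampling: Gaussian zeroes are optimal and volume sampling is not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stability of interpolation by holomorphic polynomials on the Riemann sphere when the number $N$ of nodes equals the dimension of the space. For any nodes, the lower sampling constant is at most $(2\pi+o(1))/N$. For the zeroes of the elliptic Gaussian polynomial it is $(1+o(1))/N$, and the bottom of the spectrum of the Gram matrix, multiplied by $N$, converges to the spectrum of the squared Dirac operator. In contrast, for determinantal (volume) sampling the constant is $N^{-2+o(1)}$. We also show that the Gaussian zeroes are of optimal order in $L^p$ exactly when $4/3<p<\infty$, and that their Lebesgue constant is $(1+o(1))\sqrt{\pi N\log N}$.
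\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
A function in a space of dimension $N$ is determined by its values at $N$ suitable points. Stable recovery from random points, however, is normally obtained by taking more samples than this. We ask how stable recovery can be with no spare samples, and whether a natural random configuration achieves the best possible order.

We work on the Riemann sphere $\sph=\cc\mathbb P^1$ with its invariant probability measure $\mu$, and represent its points by unit vectors $u\in\cc^2$. Let $\pc_n$ be the space of homogeneous polynomials of degree $n$ on $\cc^2$. For $f\in\pc_n$ the modulus $|f(u)|$ is a function on $\sph$. In the affine chart it equals $|f(1,z)|(1+|z|^2)^{-n/2}$, so $\pc_n$ is the compact counterpart of the Fock space. For a set $X\subseteq\sph$ of $N$ points write
\[
\|f\|_p^p=\int_\sph|f|^p\,d\mu,\qquad \|f\|_{p,X}^p=\frac1N\sum_{w\in X}|f(w)|^p,
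\]
with the usual meaning for $p=\infty$. For $0\le k<N$, let
\[
\lambda^{(k)}_1(X)\le\lambda^{(k)}_2(X)\le\dots\le\lambda^{(k)}_{N-k}(X)
\]
be the eigenvalues of the form $\|f\|_{2,X}^2$ on $(\pc_{N-1-k},\|\cdot\|_2)$. Here $k$ is the number of spare samples. The eigenvalues have mean $1$, and $\lambda_1^{(k)}(X)$ is the best constant $A$ in the sampling inequality $A\|f\|_2^2\le\|f\|_{2,X}^2$.

Let $\zc_N$ be the zero set of the elliptic Gaussian polynomial
\begin{equation}\label{eqF}
F(u)=\sum_{m=0}^N\zeta_m\binom Nm^{1/2}u_1^{N-m}u_2^m,
\end{equation}
where the $\zeta_m$ are independent standard complex Gaussians. Almost surely $\zc_N$ has $N$ points. Let $e_1^{(k)}\le e_2^{(k)}\le\dots$ be the sequence in which $j(j+k)$ appears $2j+k$ times, for $j=1,2,\dots$

\begin{theorem}\label{teodirac}
For fixed $k\ge0$ and $m\ge1$,
\[
N\lambda^{(k)}_m(\zc_N)\longrightarrow e^{(k)}_m\qquad\text{in probability as }N\to\infty.
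\]
In particular, the lower sampling constant is $(k+1+o(1))/N$.
\end{theorem}

\begin{rem} We comment on the statement.
\begin{enumerate}[label=(\roman*)]
\item The limit is deterministic, even for the smallest eigenvalue. The numbers $e_m^{(k)}$ are the non-zero eigenvalues, in one chirality, of the squared Dirac operator on the unit sphere coupled to a monopole of charge $k$.
\item With probability tending to one the largest eigenvalue is $O(\log N)$, by \eqref{eqcount} and Schur's test. So the Gram matrix has condition number $N^{1+o(1)}$.
\end{enumerate}
\end{rem}

No configuration improves on this by more than a constant factor. To say so for every $p$, let
\[
K_p(X)=\sup\{\|f\|_p:\ f\in\pc_{N-1},\ \|f\|_{p,X}\le1\}
\]
be the norm of the interpolation operator. Thus $K_2(X)^{-2}=\lambda_1^{(0)}(X)$, and $K_\infty(X)$ is the Lebesgue constant.

\begin{proposition}\label{proplow}
There is an absolute constant $c>0$ such that $K_p(X)\ge c\sqrt N$ for all $1\le p\le\infty$ and all sets $X$ of $N$ points. Moreover, $N\lambda^{(0)}_1(X)\le2\pi+o(1)$, uniformly in $X$.
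\end{proposition}

The standard way to draw exactly as many nodes as the dimension is volume sampling, in which the joint density is proportional to the squared modulus of the Vandermonde determinant. For $\pc_{N-1}$ this gives the spherical ensemble, which we denote by $\vc_N$. A general first moment argument shows that $\lambda_1^{(0)}(\vc_N)$ is typically at least of order $N^{-2}$. Since the ensemble favours large determinants, one might expect it to do much better. It does not.

\begin{theorem}\label{teovol}
For every $\varepsilon>0$, with probability tending to one,
\[
N^{-2-\varepsilon}\le\lambda_1^{(0)}(\vc_N)\le N^{-2+\varepsilon}.
\]
\end{theorem}

Finally, we determine for which $p$ the Gaussian zeroes attain the order in Proposition \ref{proplow}. Let $\ca_0$ be the Cauchy transform on the sphere, defined in \eqref{eqcauchy}. Throughout, $1/p+1/q=1$.

\begin{theorem}\label{teop}
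The following limits hold in probability.
\begin{enumerate}[label=(\alph*)]
\item If $1\le p\le4/3$, then $K_p(\zc_N)/\sqrt N\to\infty$.
\item If $4/3<p<\infty$, then
\[
K_p(\zc_N)/\sqrt N\to\Gamma(1+p/2)^{1/p}\,\Gamma(2-q/2)^{1/q}\,\|\ca_0\|_{L^p(\mu)\to L^p(\mu)}.
\]
\item $K_\infty(\zc_N)/\sqrt{N\log N}\to\sqrt\pi$.
\end{enumerate}
\end{theorem}

We do not find the best asymptotic value of $N\lambda_1^{(0)}(X)$ over all configurations. Our results place it between $1$ and $2\pi$.

\subsection{Background and related work}
Seip and Wallst\'en \cite{Se,SeWa} showed that sampling in the Fock space requires a density strictly above the critical one, so some loss of stability at that density is unavoidable. Finite-dimensional versions of this obstruction appear in \cite{LeOC,GrOC}. For square lattices, Borichev, Gr\"ochenig and Lyubarskii \cite{BoGrLy} proved that the lower sampling constant is comparable to the excess density. The factor $(k+1)/N$ in Theorem \ref{teodirac} agrees with their rate. For real spherical polynomials, the qualitative obstruction was recently obtained by Huang \cite{Hu}, using \cite{OC,Wa}.

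For Gaussian zeroes, Lyons and Zhai \cite{LyZh} proved uniqueness theorems which include the critical density but give no stability bound. The closest quantitative result is due to Buckley, Marceca and Singer \cite{BuMaSi}. They showed that $d+o(d)$ zeroes of the planar Gaussian entire function sample polynomials of degree $d$ with constants $d^{o(1)}$. Their number of spare samples is at least of order $d/\log\log d$. We know of no earlier stability estimate for Gaussian zeroes with a bounded number of spare samples. That the zeroes of \eqref{eqF} are well distributed in another sense, that of logarithmic energy, is shown in \cite{ArBeSh}.

Interpolation at volume-sampled nodes goes back to Ermakov and Zolotukhin \cite{ErZo}. See \cite{GaBaVa} for a modern account with numerical experiments. To our knowledge, the order of its smallest eigenvalue was not known for the spherical ensemble.

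\subsection{Technical overview}
As in \cite{SeWa}, we begin with Lagrange's formula for the function $P$ that vanishes at the nodes. It writes the interpolation operator as $\sqrt N$ times a Cauchy transform between two weighted spaces. One weight is $|P|^p$. The other is carried by the nodes and is a negative power of $|P'|$.

For Gaussian zeroes both weights average out to constants on small caps. A few nodes have a very small derivative, but a moment of order greater than two suffices to make their contribution negligible. Since the Cauchy transform is compact, its norm and singular values then pass to the limit.

For the spherical ensemble, $\log|P|$ behaves like a Gaussian free field \cite{RiVi}, and the weights do not average out. Each of them costs a factor $N^{1/4}$ in $K_2$. We prove this with the second moment method familiar from multiplicative chaos \cite{Ka}, combined with an inequality of Berman.

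\subsection{Organization}
Section \ref{secpre} collects the formulas we need. Proposition \ref{proplow} is proved in Section \ref{seclow}. Section \ref{secdet} contains a deterministic limit theorem, which we apply to $\zc_N$ in Section \ref{secgauss}. Section \ref{secvol} treats the spherical ensemble.

\section{Preliminaries}\label{secpre}

\subsection{Notation}
Constants $c,C$ do not depend on $N$ and may vary between occurrences. For $u,w\in\cc^2$ put
\[
\langle w,u\rangle=w_1\bar u_1+w_2\bar u_2,\qquad w\wedge u=w_1u_2-w_2u_1,\qquad w^\perp=(-\bar w_2,\bar w_1).
\]
The chordal metric on $\sph$ is $[u,w]=|w\wedge u|$, and $|\langle w,u\rangle|^2=1-[u,w]^2$. The closed cap $B_r(u)$ has measure $r^2$ for $r\le1$. In particular,
\begin{equation}\label{eqint}
\int[u,w]^{-1}d\mu(w)=2,\qquad\int\log[u,w]\,d\mu(w)=-\tfrac12.
\end{equation}
We fix unit representatives of the points of $\sph$ that are uniformly continuous on each of two complementary hemispheres. Another choice multiplies our kernels by unimodular factors and affects no norm or singular value.

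\subsection{Lagrange's formula}
Let $P\in\pc_N$ have a zero set $X$ of $N$ points. Define
\[
D(u)=N^{-1/2}\partial_{u^\perp}P(u),\qquad \nu=\frac1N\sum_{w\in X}\delta_w,\qquad C_k(u,w)=\frac{\langle w,u\rangle^k}{w\wedge u},
\]
where $\partial_a=a_1\partial_1+a_2\partial_2$. Since $w\wedge w^\perp=1$, the polynomial $P(u)/(w\wedge u)$ equals $\sqrt N D(w)$ at $w\in X$, and it vanishes at the other nodes. Hence, for $f\in\pc_{N-1-k}$ and $u\notin X$,
\begin{equation}\label{eqlag}
f(u)=\sqrt N\,P(u)\int C_k(u,w)\frac{f(w)}{D(w)}\,d\nu(w).
\end{equation}
Indeed, for $k=0$ this is Lagrange's formula, and in general we apply that case to $v\mapsto f(v)\langle v,u\rangle^k$. Applying it to $v\mapsto h(v)(v\wedge u)$ gives
\begin{equation}\label{eqres}
\int\frac hD\,d\nu=0,\qquad h\in\pc_{N-2}.
\end{equation}

\begin{lemma}\label{lemloc}
Let $N\ge2$, $M=\|P\|_\infty$ and $w\in X$. Then
\[
|P(u)|\le C\sqrt N M[u,w],\qquad \#\big(X\cap B_{N^{-1/2}}(w)\big)\le C+C\log^+\frac M{|D(w)|}.
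\]
\end{lemma}

\begin{proof}
We may take $w=(1,0)$. The function $\varphi(z)=P(1,z/\sqrt N)$ satisfies $\varphi(0)=0$, $\varphi'(0)=D(w)$ and $|\varphi(z)|\le Me^{|z|^2/2}$. On the cap $B_{N^{-1/2}}(w)$ we have $|z|\le\sqrt{2N}[u,w]\le\sqrt2$. Schwarz's lemma on $|z|\le2$ gives the first estimate on this cap, and outside it the estimate is trivial. The second estimate is Jensen's inequality for $\varphi(z)/z$ on the same disc.
\end{proof}

\subsection{The Cauchy transform}
Set
\begin{equation}\label{eqcauchy}
\ca_kg(u)=\int C_k(u,w)g(w)\,d\mu(w).
\end{equation}
As $|C_k(u,w)|\le[u,w]^{-1}$, this operator has norm at most $2$ on every $L^p(\mu)$. The next lemma is a form of the classical computation of monopole harmonics \cite{WuYa}. We put $\pc_{-1}=\{0\}$.

\begin{lemma}\label{lemspec}
We have $\ca_k\bar h=0$ for $h\in\pc_{k-1}$, and the $m$th singular value of $\ca_k$ on $L^2(\mu)$ is $(e_m^{(k)})^{-1/2}$.
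\end{lemma}

\begin{proof}
Let $L_d^2$ consist of the square integrable functions on the unit sphere of $\cc^2$ with $g(e^{it}u)=e^{idt}g(u)$. We may regard $\ca_k$ as an $SU(2)$-equivariant map $L^2_{1-k}\to L^2_{-1-k}$. Now $L_d^2=\bigoplus_{a-b=d}H_{a,b}$, where the space $H_{a,b}$ of harmonic polynomials of bidegree $(a,b)$ is irreducible of dimension $a+b+1$. By Schur's lemma, $\ca_k$ vanishes on $H_{0,k-1}=\overline{\pc_{k-1}}$. For $j\ge1$ it maps $H_{j,j+k-1}$ to $H_{j-1,j+k}$ as a multiple of an isometry. These spaces have dimension $2j+k$.

To find the multiple, use the representatives $u=(1,z)/\sqrt\rho$, where $\rho=1+|z|^2$. Put $\varphi=(\bar z/\rho)^{j+k}$ and
\[
g=\rho^{(k+3)/2}\bar\partial\varphi=(j+k)u_1^j\bar u_2^{\,j+k-1}.
\]
Since $d\mu=dA/(\pi\rho^2)$, the Cauchy--Pompeiu formula gives
\[
\ca_kg=\frac{\rho(z)^{(1-k)/2}}\pi\int_\cc\frac{(1+\bar z\xi)^k\,\bar\partial\varphi(\xi)}{z-\xi}\,dA(\xi)=\rho^{(k+1)/2}\varphi=u_1^{j-1}\bar u_2^{\,j+k}.
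\]
From $\int|u_1|^{2a}|u_2|^{2b}d\mu=a!\,b!/(a+b+1)!$ we get $\|g\|_2^2=j(j+k)\|\ca_kg\|_2^2$.
\end{proof}

\section{Proof of Proposition \ref{proplow}}\label{seclow}

The following estimate holds for arbitrary nodes and will also be used for both random models.

\begin{lemma}\label{lemlow}
For $1\le p\le\infty$,
\[
K_p(X)\ge\tfrac12\sqrt N\,\|P\|_p\,\|1/D\|_{q,X}.
\]
For $p=2$ the factor $\frac12$ may be omitted.
\end{lemma}

\begin{proof}
Let $a_1,a_2$ be the standard basis of $\cc^2$. Given $t:X\to[0,\infty)$, define $f_1,f_2\in\pc_{N-1}$ by
\[
f_i(u)=\sqrt N\,P(u)\int t(w)\frac{w\wedge a_i}{w\wedge u}\,d\nu(w).
\]
Then
\[
u_1f_1(u)+u_2f_2(u)=\sqrt N\,P(u)\int t\,d\nu,\qquad |f_1|^2+|f_2|^2=|tD|^2\ \text{ on }X.
\]
It follows that
\[
\sqrt N\|P\|_p\int t\,d\nu\le\|f_1\|_p+\|f_2\|_p\le2K_p(X)\|tD\|_{p,X}.
\]
For $p=2$, Cauchy--Schwarz replaces the middle term by $(\|f_1\|_2^2+\|f_2\|_2^2)^{1/2}$ and removes the factor $2$. Optimising over $t$ finishes the proof.
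\end{proof}

\begin{proof}[Proof of Proposition \ref{proplow}]
Take
\begin{equation}\label{eqP}
P(u)=e^{N/2}\prod_{w\in X}(w\wedge u).
\end{equation}
By \eqref{eqint}, $\int\log|P|\,d\mu=0$, and so $\|P\|_p\ge1$. Let $G_n=\prod_{m=0}^n\binom nm$. The matrix with entries $\binom{N-1}m^{1/2}w_1^{N-1-m}w_2^m$ has rows of unit length. Vandermonde's formula and Hadamard's inequality give $G_{N-1}\prod_{v\ne w}[v,w]\le1$, where the product is over ordered pairs of nodes.

Since $G_n/G_{n-1}=n^n/n!$, Stirling's formula yields
\[
\log G_{N-1}=\tfrac12N^2-\tfrac12N\log(2\pi N)+o(N).
\]
Therefore
\[
\prod_{w\in X}|D(w)|=N^{-N/2}e^{N^2/2}\prod_{v\ne w}[v,w]\le(2\pi+o(1))^{N/2}.
\]
By the inequality of arithmetic and geometric means, $\|1/D\|_{q,X}\ge(2\pi+o(1))^{-1/2}$. Both claims now follow from Lemma \ref{lemlow}.
\end{proof}

\section{Asymptotics for the interpolation operator}\label{secdet}

Fix $1<p\le\infty$. We consider polynomials $P=P_N\in\pc_N$ with simple zeroes $X=X_N$, for $N$ in a sequence tending to infinity. Put
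\[
M=\|P\|_\infty,\qquad\alpha=|P|^p\mu,\qquad\beta=|D|^{-q}\nu.
\]
We assume that there are constants $a,b,C_0>0$, $0<\delta<1/2$ and $q'>\max(q,2)$ with the following properties.
\begin{enumerate}[label=(H\arabic*)]
\item\label{h1} (Size) For large $N$, $M\le\log N$ and $\|1/D\|_{q',X}\le C_0$.
\item\label{h2} (Small caps) For large $N$, $\alpha(B_r(u))+\beta(B_r(u))\le C_0r^2$ for all $u$ and all $r\ge N^{-\delta}$.
\item\label{h3} (Equidistribution) $\alpha\to a\mu$ and $\beta\to b\mu$ weakly.
\end{enumerate}
When $p=\infty$, the conditions on $\alpha$ are omitted.

\begin{proposition}\label{propdet}
Under these assumptions:
\begin{enumerate}[label=(\alph*)]
\item if $p<\infty$, then $K_p(X)/\sqrt N\to a^{1/p}b^{1/q}\|\ca_0\|_{L^p\to L^p}$;
\item if $p=2$, then $N\lambda_m^{(k)}(X)\to e_m^{(k)}/(ab)$ for all fixed $k,m$;
\item if $p=\infty$, then $K_\infty(X)/(\sqrt N M)\to2b$.
\end{enumerate}
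\end{proposition}

We first control the part of the operator near the diagonal. For $0<r<1$ set
\[
E_rg(u)=|P(u)|\int_{B_r(u)}\frac{|g(w)|}{[u,w]}\,d\beta(w).
\]

\begin{lemma}\label{lemnear}
We have $\|E_rg\|_p\le(Cr+o(1))\|g\|_{L^p(\beta)}$ for $p<\infty$, uniformly in $g$, with $C$ independent of $r$. For $p=\infty$ the same holds with an extra factor $M$ on the right.
\end{lemma}

\begin{proof}
Write $s_0=N^{-1/2}$ and $s_1=N^{-\delta}$. By \ref{h1}, $|D|\ge s_0/C_0$ on $X$. Lemma \ref{lemloc} and a covering argument give
\begin{equation}\label{eqcount}
\nu(B_s(u))\le Cs^2\log N,\qquad s\ge s_0.
\end{equation}
Let $A_sg(u)=s^{-1}\int_{B_s(u)}|g|\,d\beta$. For any measure $\sigma$, H\"older's inequality and Fubini's theorem show that
\begin{equation}\label{eqA}
\|A_sg\|_{L^p(\sigma)}\le s^{-1}\sup_u\beta(B_s(u))^{1/q}\,\sup_u\sigma(B_s(u))^{1/p}\,\|g\|_{L^p(\beta)}.
\end{equation}
By Lemma \ref{lemloc}, $|P(u)|/[u,w]\le CM/\max([u,w],s_0)$ for $w\in X$. Hence, with sums over dyadic $s$,
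\[
E_rg\le CM\sum_{s_0\le s\le2s_1}A_sg+2|P|\sum_{s_1\le s\le2r}A_sg.
\]

For the first sum, \ref{h1} and H\"older's inequality give $\beta(B)^{1/q}\le C_0\nu(B)^{1/q-1/q'}$ for every cap $B$. By \eqref{eqcount} and \eqref{eqA} with $\sigma=\mu$, the norm of $A_s$ is at most $Cs^{1-2/q'}\log N$. Since $q'>2$, the first term has norm at most $CMN^{-c}$.

For the second sum we use \ref{h2} and \eqref{eqA}, with $\sigma=\alpha$ if $p<\infty$. The term of scale $s$ contributes at most $Cs$, or $CMs$ if $p=\infty$. Summing over $s$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propdet}]
Suppose first that $p<\infty$, and define $T_N:L^p(\beta)\to L^p(\alpha)$ by
\[
T_Ng(u)=\int C_k(u,w)g(w)\,d\beta(w).
\]
To $f\in\pc_{N-1-k}$ associate the function $g=f|D|^q/D$ on $X$. By \eqref{eqlag},
\begin{equation}\label{eqiso}
\|f\|_{p,X}=\|g\|_{L^p(\beta)},\qquad\|f\|_p=\sqrt N\,\|T_Ng\|_{L^p(\alpha)}.
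\end{equation}

Fix $r$, and let $\chi:[0,1]\to[0,1]$ be continuous, equal to $0$ on $[0,r/2]$ and to $1$ on $[r,1]$. The kernel $\chi([u,w])C_k(u,w)$ is uniformly continuous on each product of two of our hemispheres. So it is uniformly within $r$ of a step kernel $\sum c_{ij}1_{Q_i}(u)1_{Q_j}(w)$. Here $\{Q_i\}$ is a finite partition of $\sph$ into sets of positive measure with null boundaries.

Let $T_N'$ and $\ca'$ be the operators with this step kernel, for the measures $(\beta,\alpha)$ and $(\mu,\mu)$ respectively. By Lemma \ref{lemnear} and Schur's test,
\begin{equation}\label{eqapprox}
\|T_N-T_N'\|\le Cr+o(1),\qquad\|\ca_k-\ca'\|\le Cr.
\end{equation}
The norm of $T_N'$ is the norm on $\ell^p$ of the matrix
\[
\big(\alpha(Q_i)^{1/p}\,c_{ij}\,\beta(Q_j)^{1/q}\big)_{i,j},
\]
and for $p=2$ their non-zero singular values agree. By \ref{h3}, this matrix converges to $a^{1/p}b^{1/q}$ times the corresponding matrix for $\ca'$. Letting $N\to\infty$ and then $r\to0$, we obtain $\|T_N\|\to a^{1/p}b^{1/q}\|\ca_k\|$. For $p=2$ we obtain the same limit relation for each singular value. If $k=0$, every $g$ arises from some $f$, and \eqref{eqiso} proves (a).

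Now let $p=2$. By \eqref{eqres} and a dimension count, $f\mapsto g$ is a bijection from $\pc_{N-1-k}$ onto the orthogonal complement $H_N$ of $\overline{\pc_{k-1}}$ in $L^2(\beta)$. By \eqref{eqiso}, $(N\lambda_m^{(k)}(X))^{-1/2}$ is the $m$th singular value of $T_N|_{H_N}$. For $h\in\pc_{k-1}$, we see from \eqref{eqapprox}, \ref{h3} and Lemma \ref{lemspec} that
\[
\|\bar h\|^2_{L^2(\beta)}\to b\|h\|_2^2,\qquad\|T_N\bar h\|^2_{L^2(\alpha)}\to ab^2\|\ca_k\bar h\|^2_2=0.
\]
As $\pc_{k-1}$ has fixed finite dimension, the norm of $T_N$ on $H_N^\perp$ tends to zero. So restricting to $H_N$ changes each singular value by $o(1)$, and (b) follows from Lemma \ref{lemspec}.

Finally, let $p=\infty$. By \eqref{eqlag},
\[
K_\infty(X)=\sqrt N\sup_{u\notin X}|P(u)|\int\frac{d\beta(w)}{[u,w]}.
\]
By Lemma \ref{lemnear}, inserting the factor $\chi([u,w])$ changes the supremum by at most $M(Cr+o(1))$. By \ref{h3}, equicontinuity and \eqref{eqint}, the resulting integral converges uniformly in $u$ to a constant of the form $2b+O(r)$. This proves (c).
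\end{proof}

\section{Interpolation at the Gaussian zeroes}\label{secgauss}

In this section $P=F$ and $X=\zc_N$, and $\zeta$ denotes a standard complex Gaussian. The covariance of $F$ is $\langle u,w\rangle^N$. For each $u$, the variables $F(u)$ and $D(u)$ are independent copies of $\zeta$. With $t=[u,w]^2$, differentiation gives
\begin{equation}\label{eqcov}
\begin{gathered}
|\ee F(u)\overline{F(w)}|^2=(1-t)^N,\qquad|\ee D(u)\overline{F(w)}|^2=Nt(1-t)^{N-1},\\
|\ee D(u)\overline{D(w)}|\le N(1-t)^{N/2-1}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lemvar}
Let $Q\subseteq\sph$ be a Borel set and let $\psi:[0,\infty)\to[0,L]$ be measurable. Then $\int_Q\psi(|D|)\,d\nu$ has mean $\mu(Q)\,\ee[|\zeta|^2\psi(|\zeta|)]$ and variance at most $CL^2N^{-2/3}$. For $p<\infty$, the integral $\int_Q|F|^pd\mu$ has mean $\Gamma(1+p/2)\mu(Q)$ and variance at most $C_pN^{-2/3}$.
\end{lemma}

\begin{proof}
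Write $\Psi(z)=|z|^2\psi(|z|)$. The Kac--Rice formula with weights \cite[Chapter 6]{AzWs} gives the stated mean. It also shows that pairs of distinct zeroes contribute
\[
\int_Q\int_Q\frac{\ee[\Psi(D(u))\Psi(D(w))\mid F(u)=F(w)=0]}{1-(1-t)^N}\,d\mu(u)\,d\mu(w)
\]
to the second moment. The diagonal terms contribute at most $L^2/N$.

By \eqref{eqcov}, the conditional variance of $D(u)$, and of $D(w)$, is
\[
v=1-\frac{Nt(1-t)^{N-1}}{1-(1-t)^N}\le1-(1-t)^N.
\]
The conditional expectation is at most $2L^2v^2$, so the integrand is at most $2L^2$. Thus the pairs with $[u,w]\le N^{-1/3}$ contribute at most $2L^2N^{-2/3}$.

For the remaining pairs, all the covariances in \eqref{eqcov} are $O(N^{-1})$. The conditional density of $(D(u),D(w))$ at $z\in\cc^2$ then differs from the standard one by $O(N^{-1}e^{-|z|^2/2})$. Hence the integrand is $(\ee\Psi(\zeta))^2+O(L^2/N)$, which proves the first variance bound. The same splitting, applied to $\ee|F(u)|^p|F(w)|^p$, proves the second.
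\end{proof}

Let $0<q<4$. We apply the lemma to $\psi(x)=x^{-q}1_{\{x\ge N^{-1/24}\}}$, which is bounded by $N^{1/6}$. The discarded part has mean
\[
\ee\big[|\zeta|^{2-q}1_{\{|\zeta|<N^{-1/24}\}}\big]\le CN^{-(4-q)/24}.
\]
Consequently, uniformly in $Q$,
\begin{equation}\label{eqlln}
\ee\Big|\int_Q|D|^{-q}d\nu-\Gamma(2-q/2)\mu(Q)\Big|\le CN^{-\gamma},\qquad\gamma=\frac{4-q}{24}.
\end{equation}

The size of the maximum of $F$ is known \cite{FeZe}. We include a short proof.

\begin{lemma}\label{lemsup}
$\|F\|_\infty^2/\log N\to1$ in probability.
\end{lemma}

\begin{proof}
The reproducing kernel gives $\|f\|_\infty^2\le(n+1)\|f\|_2^2$ on $\pc_n$. Taking $f=F^m$, we get $\ee\|F\|_\infty^{2m}\le(mN+1)m!$. With $m=\lceil\log N\rceil$, Markov's inequality bounds the probability that $\|F\|_\infty^2>(1+\varepsilon)m$ by $Cm^{3/2}(1+\varepsilon)^{-m}$.

Conversely, choose $n\ge cN/\log^2N$ points at mutual distance at least $N^{-1/2}\log N$. By \eqref{eqcov}, the covariances of the values of $F$ at distinct points are at most $e^{-(\log N)^2/2}$. So these values are $o(1)$-close in total variation to independent ones. For independent values, the probability that all the squared moduli are below $(1-\varepsilon)\log N$ is at most $\exp(-nN^{\varepsilon-1})$, which tends to zero.
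\end{proof}

\begin{proof}[Proof of Theorems \ref{teodirac} and \ref{teop}]
Let $4/3<p\le\infty$, so that $q<4$. We check the assumptions of Section \ref{secdet} with
\[
a=\Gamma(1+p/2),\qquad b=\Gamma(2-q/2),\qquad\delta=\gamma/5,
\]
and any $q'\in(\max(q,2),4)$. The constant $a$ is not needed when $p=\infty$.

Condition \ref{h1} holds with probability tending to one, by Lemma \ref{lemsup} and by \eqref{eqlln} with exponent $q'$. For \ref{h2}, consider the $O(N^{2\delta})$ caps of radius $N^{-\delta}$ centred on a maximal $N^{-\delta}$-separated set. By Lemma \ref{lemvar}, \eqref{eqlln} and Markov's inequality, they all have $\alpha$-mass and $\beta$-mass at most $CN^{-2\delta}$, except with probability $O(N^{4\delta-\gamma})$. Any cap of radius $r\ge N^{-\delta}$ is covered by $Cr^2N^{2\delta}$ of them, which gives \ref{h2}.

The same estimates show that $\alpha(Q)\to a\mu(Q)$ and $\beta(Q)\to b\mu(Q)$ in probability for each $Q$. By a diagonal argument, every subsequence has a further subsequence along which \ref{h1}--\ref{h3} hold almost surely. So the conclusions of Proposition \ref{propdet} hold in probability.

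For $p=2$ we have $a=b=1$, which proves Theorem \ref{teodirac}. Part (b) of Theorem \ref{teop} is immediate. For $p=\infty$ we have $2b=\sqrt\pi$, and (c) follows from Lemma \ref{lemsup}.

If $p\le4/3$, Lemma \ref{lemlow} gives $K_p(\zc_N)\ge\frac12\sqrt N\|F\|_1\|1/D\|_{4,\zc_N}$. By Lemma \ref{lemvar}, $\|F\|_1\to\Gamma(3/2)$ in probability. By the same lemma, for each fixed $L$,
\[
\|1/D\|_{4,\zc_N}^4\ge\ee\big[|\zeta|^2\min(|\zeta|^{-4},L)\big]-1
\]
with probability tending to one. The right side tends to infinity with $L$, and (a) follows.
\end{proof}

\section{Interpolation at the spherical ensemble}\label{secvol}

Now let $X=\vc_N$, whose joint density is proportional to $\prod_{i<j}[w_i,w_j]^2$. We use three known facts.
\begin{enumerate}[label=(V\arabic*)]
\item\label{v1} The process is determinantal with kernel $N\langle u,w\rangle^{N-1}$ with respect to $\mu$ \cite[Section 4.3]{HKPV}. Hence its $j$-point intensity is at most $N^j$.
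\item\label{v2} In the affine chart, the set of squared moduli has the law of $\{g_m/g'_m\}_{m=1}^N$. Here all the variables are independent, and $g_m,g'_m$ are gamma distributed with shapes $m$ and $N+1-m$ \cite[Theorem 4.7.1]{HKPV}.
\item\label{v3} For a real Lipschitz function $\varphi$, put $L(\varphi)=\sum_{w\in X}\varphi(w)-N\int\varphi\,d\mu$. Berman's inequality \cite{Be1,Be2} gives
\[
\log\ee e^{L(\varphi)}\le\tfrac12\mathcal E(\varphi,\varphi),\qquad\text{where}\quad\mathcal E(\varphi,\psi)=\frac1{4\pi}\int_\cc\nabla\varphi\cdot\nabla\psi\,dA.
\]
\end{enumerate}
We normalise $P$ as in \eqref{eqP}.

\begin{proposition}\label{propchaos}
For every $\eta>0$ there is $1<s'<2$ such that, with probability tending to one, both $\|P\|_{s'}$ and $\|1/P\|_{s'}$ are at least $N^{1/4-\eta}$.
\end{proposition}

\begin{proof}
Given $u\in\sph$, we use an affine coordinate $z$ centred at $u$, obtained by a rotation. Let $U=\log|P|$, and let $U_R(u)$ be the mean of $U$ over $|z|=R$. Then $U_R(u)=L(\psi_R)$, where
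\[
\psi_R(z)=\log\max(|z|,R)-\tfrac12\log(1+|z|^2).
\]
For $R\le1$ we have $\mathcal E(\psi_R,\psi_R)\le\frac12\log(1/R)+C$.

Fix $0<\varepsilon<1/4$ and put $R_1=N^{-1/2+\varepsilon}$ and $R_2=N^{-\varepsilon}$. Let
\[
W(u)=U_{R_1}(u)-U_{R_2}(u)=L(\varphi_u),\qquad\varphi_u=\psi_{R_1}-\psi_{R_2}.
\]
The function $\varphi_u$ is non-positive and supported in $B_{R_2}(u)$, and
\[
V:=\mathcal E(\varphi_u,\varphi_u)=\tfrac12\log(R_2/R_1)=(\tfrac14-\varepsilon)\log N.
\]
We claim that, for fixed real $s$ with $|s|<2$,
\begin{equation}\label{eqZ}
Z:=e^{-s^2V/2}\int e^{sW}d\mu\longrightarrow1\quad\text{in probability}.
\end{equation}

\emph{First moment.} By \ref{v2}, $W(u)$ has the law of $\sum_m(h(Y_m)-\ee h(Y_m))$, where $Y_m=\frac12\log(g_m/g'_m)$. The function $h$ is $1$-Lipschitz, with slope $1$ on $I=[\log R_1,\log R_2]$. Consider the indices satisfying
\begin{equation}\label{eqrange}
NR_1^2e^{1/\log N}\le m\le NR_2^2e^{-1/\log N}.
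\end{equation}
For these, the standard moment estimates for the logarithm of a gamma variable give
\[
\ee Y_m=\tfrac12\log\frac mN+O(N^{-2\varepsilon}),\qquad\var Y_m\ge\frac1{4m},\qquad\ee|Y_m-\ee Y_m|^j\le C_jm^{-j/2}.
\]
The mean lies in $I$, at distance at least $c/\log N$ from its endpoints. Since $m\ge N^{2\varepsilon}$, the probability that $Y_m\notin I$ is smaller than any power of $1/N$. Thus $h(Y_m)$ has variance at least $1/(4m)-O(N^{-2})$, and its third absolute central moment is at most $Cm^{-3/2}$.

We use $e^x\ge1+x+x^2/2+x^3/6$ for the indices in \eqref{eqrange}, and Jensen's inequality for all the others. This gives
\[
\log\ee e^{sW(u)}\ge\sum_{m\text{ as in }\eqref{eqrange}}\Big(\frac{s^2}{8m}-\frac C{m^{3/2}}\Big)=\frac{s^2V}2-o(1).
\]
Hence $\ee Z\ge1-o(1)$.

\emph{Second moment.} By \ref{v3},
\[
\ee Z^2\le\iint e^{s^2\mathcal E(\varphi_u,\varphi_v)}d\mu(u)\,d\mu(v).
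\]
The exponent vanishes when $[u,v]>2R_2$, so suppose that $[u,v]\le2R_2$. By Green's formula and $\varphi_v\le0$, the quantity $2\mathcal E(\varphi_u,\varphi_v)$ is at most the mean of $-\varphi_v$ over the circle $|z|=R_1$ about $u$. On that circle, $-\varphi_v(w)\le\log(3R_2/[v,w])$. The mean of $\log[v,w]$ over it is at least $\log[u,v]-\frac12\log2$. Therefore
\[
\mathcal E(\varphi_u,\varphi_v)\le\tfrac12\log(5R_2/[u,v]).
\]
Since $s^2/2<2$, we obtain $\ee Z^2\le1+C_sR_2^2$. This proves \eqref{eqZ}.

\emph{The remaining scales.} Let $1<s<s'<2$ and $1/\tau=1/s-1/s'$. Circle averaging preserves $\mu$, so Jensen's inequality gives $\|e^{\pm U_{R_1}}\|_{s'}\le\|P^{\pm1}\|_{s'}$. By H\"older's inequality,
\[
\|e^{\pm W}\|_s\le\|P^{\pm1}\|_{s'}\,\|e^{\mp U_{R_2}}\|_\tau.
\]
By \ref{v3}, $\ee\|e^{\mp U_{R_2}}\|_\tau^\tau\le CN^{\tau^2\varepsilon/4}$. Hence the last factor is at most $N^{\tau\varepsilon/2}$ with probability tending to one. Together with \eqref{eqZ}, this shows that
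\[
\|P^{\pm1}\|_{s'}\ge\tfrac12N^{s(1/4-\varepsilon)/2-\tau\varepsilon/2}
\]
with probability tending to one. It remains to choose $s$ close to $2$, then $s'$, and then $\varepsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teovol}]
Label the nodes $w_1,\dots,w_N$ in random order, and let $\ell_1,\dots,\ell_N$ be the Lagrange polynomials. If $\Delta$ is the Vandermonde determinant, then
\[
\ell_1(u)=\Delta(u,w_2,\dots,w_N)/\Delta(w_1,\dots,w_N).
\]
The density of the nodes is proportional to $|\Delta|^2$, so $\ee\|\ell_j\|_2^2=1$ for every $j$. As $K_2(X)^2\le N\sum_j\|\ell_j\|_2^2$, we get $\ee K_2(X)^2\le N^2$. This standard argument gives the lower bound for $\lambda_1^{(0)}$.

For the upper bound, we pass from $1/P$ to $1/D$. By \ref{v1}, a fixed cap of radius $2N^{-1/2}$ contains at least $j$ nodes with probability at most $4^j/j!$. By a union bound over $O(N)$ such caps, with probability tending to one no cap of radius $N^{-1/2}$ contains more than $\log N$ nodes. On this event the function $J(u,w)=|\langle w,u\rangle|^{(N-1)/2}$ satisfies $\sum_{w\in X}J(u,w)\le C\log N$ for all $u$.

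Formula \eqref{eqlag} with $k=N-1$ and $f=1$ gives
\[
\frac1{|P(u)|}\le N^{-1/2}\sum_{w\in X}\frac{J(u,w)^2}{[u,w]\,|D(w)|}.
\]
For $1<s'<2$ we have $\int(J(u,w)/[u,w])^{s'}d\mu(u)\le CN^{s'/2-1}$. Applying H\"older's inequality to the sum and integrating, we obtain
\[
\|1/P\|_{s'}\le C(\log N)\,\|1/D\|_{s',X}.
\]
Lemma \ref{lemlow} and Proposition \ref{propchaos} now show that, with probability tending to one,
\[
K_2(X)\ge\sqrt N\,\|P\|_{s'}\,\|1/D\|_{s',X}\ge\frac{cN^{1-2\eta}}{\log N}.
\]
Since $\eta>0$ is arbitrary and $\lambda_1^{(0)}(X)=K_2(X)^{-2}$, the theorem follows.
\end{proof}

\end{document}
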